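\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\rad}{{\rm rad}}
\newcommand{\irr}{{\rm irr}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ga}{\varGamma}
\newcommand{\Da}{\varDelta}
\newcommand{\Sa}{\varSigma}
\newcommand{\Oa}{\varOmega}
\newcommand{\GaC}{\varGamma_{\mathcal C}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Theo]{Definition}

\begin{document}

\title{Standard components, one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liu and Paquette which decides whether an Auslander-Reiten component with a section, in a Krull-Schmidt category, is standard. It rests on a single lemma that adds one vertex to a standard subquiver. We also derive their two further criteria, the one for wings and components of type $\A_\infty$ by a dimension count.
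\end{abstract}

\maketitle

\section*{Introduction}

An Auslander-Reiten component is standard if its arrows and mesh relations present the category formed by its objects. The notion arose in the study of representation-finite algebras; see \cite{BoG, Rie}, and preprojective components are basic examples; see \cite[(2.3)]{R}. Auslander-Reiten theory also makes sense in any Hom-finite Krull-Schmidt category; see \cite{Bau, L}. In that generality, Liu and Paquette proved that a component with a section $\Da$, subject to a condition on infinite paths, is standard exactly when $\Da$ is standard and no non-zero morphism runs backwards into, out of, or across $\Da$; see \cite[(1.4)]{LP}. From this theorem they derived one criterion for sections without infinite paths and another for wings and components of type $\A_\infty$; see \cite[(1.6), (1.8)]{LP}.

\medskip

Our aim is a simpler proof of their theorem, with its hypotheses unchanged; see (\ref{main}). The original argument uses that automorphism fields are constant along $\tau$-orbits, that a presentation sends arrows to bases of the spaces of irreducible morphisms, and that the component embeds in $\Z\Da$. It cuts the part to the right of $\Da$ into layers by K\"onig's Lemma, shows that non-zero morphisms are accompanied by paths, checks fullness and computes a kernel layer by layer, and then calls for a second induction on the left. We replace this by one observation; see (\ref{extend}). Suppose that a mesh lies in a standard subquiver of bricks except for its end $Z$, and that $Z$ has no non-zero morphism to this subquiver. Then $Z$ is a brick, and the morphisms from the subquiver to $Z$ form the cokernel of the same map in the mesh category and in the given category. So $Z$ can be added, and a maximal such subquiver containing $\Da$ has to be the whole component. The two further criteria follow in (\ref{second}) and (\ref{third}). For the last one, a telescoping sum takes the place of the five-step induction in \cite[(1.7)]{LP}.

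\medskip

The three theorems are due to Liu and Paquette, and only the proofs are offered as new. Building a functor mesh by mesh is the classical knitting procedure of \cite{Rie, BoG, R}, which also underlies \cite{LP}. Our lemma is a one-point extension in the sense of Ringel \cite{R}, and the right exact sequence of a mesh category used in it is well known. For module categories, standardness can also be approached through well-behaved functors and a comparison theorem for the powers of the radical; see \cite{CLT, CC}. No such theorem is needed here. Finally, counting dimensions of morphism spaces along meshes is an old device; see \cite{DPW} for its use in triangulated categories.

\section{Components having a section}

We fix a field $k$, not necessarily algebraically closed, and an additive $k$-category $\C$ which is Hom-finite and Krull-Schmidt. Our terminology is that of \cite{L, LP}. For indecomposable objects $X$ and $Y$, put $\irr(X,Y)=\rad(X,Y)/\rad^2(X,Y)$. The {\it automorphism field} of $X$ is $k_X=\End(X)/\rad(X,X)$. It is {\it trivial} if it equals $k$, and $X$ is a {\it brick} if $\End(X)=k$.

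A radical morphism $f:X\to E$, with $X$ indecomposable, is a {\it source morphism} if all radical morphisms starting in $X$ factor through it and it is {\it left minimal}, that is, $hf=f$ forces $h\in\End(E)$ to be invertible. {\it Sink morphisms} are defined dually. An {\it almost split sequence}
$$X\stackrel{f}{\longrightarrow}E\stackrel{g}{\longrightarrow}Z$$
consists of a source morphism $f$ and a sink morphism $g$, with $E\neq0$, such that $f$ is a pseudo-kernel of $g$ and $g$ is a pseudo-cokernel of $f$. We then write $X=\tau Z$. By minimality, $f$ and $g$ are non-zero. For every object $M$, the definition gives an exact sequence
\begin{equation}\label{exact}
\Hom(M,X)\longrightarrow\Hom(M,E)\longrightarrow\rad(M,Z)\longrightarrow0.
\end{equation}

The next fact is classical, and is part of the construction of the Auslander-Reiten quiver; see \cite{Bau, L}. We include the argument.

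\begin{Lemma}\label{mult}
Let $Y$ be indecomposable. If $f:X\to E$ is a source morphism, then the multiplicity of $Y$ in $E$ is $\dim_{k_Y}\irr(X,Y)$. If $g:E\to Z$ is a sink morphism, then it is $\dim_{k_Y}\irr(Y,Z)$.
\end{Lemma}

\begin{proof}
Composition with $f$ maps $\Hom(E,Y)$ onto $\rad(X,Y)$, and $\rad(E,Y)$ onto $\rad^2(X,Y)$. Its kernel lies in $\rad(E,Y)$, since $hf=0$ makes $1-sh$ invertible for all $s:Y\to E$. Thus $\irr(X,Y)\cong\Hom(E,Y)/\rad(E,Y)$. The second statement is dual.
\end{proof}

The {\it Auslander-Reiten quiver} $\GaC$ has one vertex for each isomorphism class of indecomposable objects. It has an arrow $X\to Y$ when $\irr(X,Y)\ne0$, valued by the dimensions of this space over $k_Y$ and $k_X$, and an arrow valued $(d,d)$ is read as $d$ unvalued arrows. In an almost split sequence as above, Lemma \ref{mult} shows that the indecomposable summands of $E$ are the immediate successors of $X$, and also the immediate predecessors of $Z$. Suppose that these summands, $X$ and $Z$ have trivial automorphism fields. By the same lemma, the arrows leaving $X$ and those entering $Z$ can be listed as
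\begin{equation}\label{mesh}
\alpha_i:X\to Y_i,\qquad \beta_i:Y_i\to Z\qquad(1\le i\le r),\qquad E\cong Y_1\oplus\cdots\oplus Y_r.
\end{equation}
We fix any such listing, and call $\sum_i\beta_i\alpha_i$ the {\it mesh relation} at $Z$.

A full subquiver $\Sa$ of $\GaC$ is {\it convex} if it contains every path whose two ends lie in it. We write $\C(\Sa)$ for the full subcategory of $\C$ on its vertices, and $\Hom(\Sa,\Oa)=0$ if no non-zero morphism goes from a vertex of $\Sa$ to a vertex of $\Oa$. Let $\Sa$ be convex with trivial automorphism fields. Its {\it mesh category} $k(\Sa)$ is the path category $k\Sa$ modulo the mesh relations at those $Z$ with $Z,\tau Z\in\Sa$. The mesh category of a convex subquiver of $\Sa$ is a full subcategory of $k(\Sa)$.

\begin{Defn}
Let $\Sa$ be a convex subquiver of $\GaC$ whose vertices have trivial automorphism fields. A {\it presentation} of $\Sa$ is a $k$-linear isomorphism $k(\Sa)\to\C(\Sa)$ fixing every object. If one exists, $\Sa$ is called {\it standard}.
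\end{Defn}

The following lemma and its dual carry the whole construction.

\begin{Lemma}\label{extend}
Let $\Sa$ be a convex subquiver of $\GaC$ consisting of bricks, with a presentation $F$. Let $X\stackrel{f}{\to}E\stackrel{g}{\to}Z$ be an almost split sequence such that $X$ and the indecomposable summands of $E$ lie in $\Sa$. If $\Hom(Z,\Sa)=0$, then $Z$ is a brick, $\Sa'=\Sa\cup\{Z\}$ is convex, and $F$ extends to a presentation of $\Sa'$.
\end{Lemma}

\begin{proof}
Let $h\in\End(Z)$, and write $hg=gh'$ with $h'\in\End(E)$. Since $gh'f=0$ and $X$ is a brick, $h'f=\lambda f$ for some $\lambda\in k$. So $h'-\lambda$ factors through $Z$, and it vanishes because $\Hom(Z,E)=0$. Then $(h-\lambda)g=0$. Hence $h-\lambda$ is not invertible, so it factors through $E$ and vanishes for the same reason. Thus $Z$ is a brick.

We may now use the notation (\ref{mesh}). Put $a=(F\alpha_i)_i:X\to E$. No $Y_j$ is the brick $X$, so $a$ is radical and $a=uf$ for some $u\in\End(E)$. Since $F$ is full and each path from $X$ to $Y_j$ begins with some $\alpha_i$, we also have $f=va$ for some $v\in\End(E)$. By left minimality $vu$ is invertible, and so is $u$, as $\End(E)$ is finite dimensional. Replacing $(f,g)$ by $(uf,gu^{-1})$, we may assume that $f=a$.

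The vertex $Z$ is a successor of $X$ outside $\Sa$, so by convexity no path leads from $Z$ to $\Sa$. All arrows into $Z$ start in $\Sa$. Therefore $\Sa'$ is convex, and it arises from $\Sa$ by adding the sink $Z$, the arrows $\beta_i$ and the single relation $\sum_i\beta_i\alpha_i$. As $gf=0$, sending the $\beta_i$ to the components of $g$ extends $F$ to a functor $k(\Sa')\to\C(\Sa')$. In both categories, the only morphisms starting in $Z$ are zero morphisms and multiples of $1_Z$. It remains to consider the morphisms from $W\in\Sa$ to $Z$, for which we have a commutative diagram
$$\xymatrix@C=22pt@R=18pt{
k(\Sa)(W,X)\ar[r]^-{(\alpha_i)}\ar[d]^{\cong}&\bigoplus_i k(\Sa)(W,Y_i)\ar[r]^-{(\beta_i)}\ar[d]^{\cong}&k(\Sa')(W,Z)\ar[r]\ar[d]&0\\
\Hom(W,X)\ar[r]^-{f}&\Hom(W,E)\ar[r]^-{g}&\Hom(W,Z)\ar[r]&0.}$$
The lower row is (\ref{exact}). The upper row is exact because a path from $W$ to $Z$ is uniquely a path in $\Sa$ followed by some $\beta_i$, and the new relation can occur only at the end of a path. Hence the third vertical map is bijective.
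\end{proof}

Let $\Ga$ be a connected component of $\GaC$. A {\it section} of $\Ga$ is a connected convex subquiver $\Da$, without oriented cycles, which contains exactly one vertex of each $\tau$-orbit of $\Ga$. The existing vertices $\tau^{-n}X$ with $X\in\Da$ and $n>0$ span a full subquiver $\Da^+$, and the vertices $\tau^{n}X$ span $\Da^-$. A periodic $\tau$-orbit would give an oriented cycle through $\Da$, hence in $\Da$. So $\Da^-$, $\Da$ and $\Da^+$ partition the vertices of $\Ga$. Every vertex of $\Da\cup\Da^+$ ends a path starting in $\Da$, and every vertex of $\Da\cup\Da^-$ starts a path ending in $\Da$. By convexity,
\begin{equation}\label{paths}
\text{every path from $\Da\cup\Da^+$ to $\Da\cup\Da^-$ lies in $\Da$.}
\end{equation}

A path $\cdots\to X_1\to X_0$ is {\it left infinite}, and a path $X_0\to X_1\to\cdots$ is {\it right infinite}. In a quiver without left infinite paths, each non-empty set of vertices has a {\it minimal} member, that is, one with no immediate predecessor in the set. We can now prove the theorem of Liu and Paquette \cite[(1.4)]{LP}.

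\begin{Theo}\label{main}
Let $\Da$ be a section of a connected component $\Ga$ of $\GaC$. Assume that there is no left infinite path in $\Da^+$ and no right infinite path in $\Da^-$. Then the following conditions are equivalent.
\begin{enumerate}[\rm(a)]
\item $\Ga$ is standard.
\item $\Da$ is standard, $\Hom(\Da^+,\Da\cup\Da^-)=0$ and $\Hom(\Da,\Da^-)=0$.
\end{enumerate}
\end{Theo}

\begin{proof}
A presentation of $\Ga$ restricts to one of $\Da$, and it gives the vanishing in (b) by (\ref{paths}). Thus (a) implies (b).

Assume (b). Being standard without oriented cycles, $\Da$ consists of bricks. Consider the pairs $(\Sa,F)$, where $\Sa$ is a convex subquiver of bricks with $\Da\subseteq\Sa\subseteq\Ga$ and $F$ is a presentation of $\Sa$, ordered by extension. The union of a non-empty chain is again such a pair, so Zorn's Lemma yields a maximal one $(\Sa,F)$. Suppose that $\Sa\ne\Ga$. Passing to $\C^{\rm op}$ preserves the hypotheses and exchanges $\Da^+$ with $\Da^-$. So we may assume that $\Da^+\setminus\Sa$ is non-empty, and choose a minimal member $Z$ of it.

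Let $Y$ be an immediate predecessor of $Z$. There is a path $\Da\rightsquigarrow\tau Z\to Y$, so $Y\in\Da\cup\Da^+$ by (\ref{paths}). Hence $Y\in\Sa$ by the choice of $Z$, and then $\tau Z\in\Sa$ by convexity.

We claim that $\Hom(Z,\Sa)=0$. Otherwise, the vertices $W\in\Sa$ with $\Hom(Z,W)\ne0$ form a non-empty set, which lies in $\Da^+$ by (b). Let $W$ be minimal in it. A non-zero morphism $Z\to W$ is radical, so it factors through the sink morphism for $W$. Thus $\Hom(Z,W')\neq0$ for some immediate predecessor $W'$ of $W$. But $W'$ lies on a path $\Da\rightsquigarrow\tau W\to W'\to W$, and hence in $\Sa$, against the choice of $W$.

Now Lemma \ref{extend} extends $(\Sa,F)$ to $\Sa\cup\{Z\}$, which contradicts maximality. Therefore $\Sa=\Ga$, and (a) holds.
\end{proof}

\noindent{\sc Remark.} The proof does not require $\Da$ to be locally finite, nor its vertices to have sink morphisms or source morphisms beyond those given by the meshes of $\Ga$.

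\section{Specialization to sections without infinite paths}

In this section, $\Da$ is a section of a connected component $\Ga$ of $\GaC$. We begin with \cite[(1.5)]{LP}.

\begin{Lemma}\label{infinite}
A left infinite path in $\Da^+$ gives rise to one in $\Da$. Dually, a right infinite path in $\Da^-$ gives rise to one in $\Da$.
\end{Lemma}

\begin{proof}
Take a left infinite path in $\Da^+$ ending in $\tau^{-n}X$, with $X\in\Da$ and $n$ as small as possible. Applying $\tau$ yields a left infinite path in $\Da\cup\Da^+$, which meets $\Da$ by the choice of $n$. By (\ref{paths}), the part preceding a vertex of $\Da$ lies in $\Da$.
\end{proof}

Call a sink morphism {\it proper} if it is a monomorphism or belongs to an almost split sequence. {\it Proper} source morphisms are defined dually. The next result is \cite[(1.6)]{LP}. As in the original proof, we reduce it to Theorem \ref{main} by factoring through sink morphisms.

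\begin{Theo}\label{second}
Assume that $\Da$ contains no infinite path, and that each of its vertices has a trivial automorphism field, a proper sink morphism and a proper source morphism. Then $\Ga$ is standard precisely when $\Hom(\Da^+,\Da^-)=0$.
\end{Theo}

\begin{proof}
By Lemma \ref{infinite}, Theorem \ref{main} applies. So it suffices to deduce its condition (b) from $\Hom(\Da^+,\Da^-)=0$. Let $Z\in\Da$. By Lemma \ref{mult} and (\ref{paths}), the proper sink morphism for $Z$ has one component $g_\beta:Y_\beta\to Z$ for each arrow $\beta:Y_\beta\to Z$ of $\Da$, and its other components start in $\Da^-$. If $M$ is a vertex with $\Hom(M,\Da^-)=0$, then
\begin{equation}\label{free}
(g_\beta)_\beta:\ \textstyle\bigoplus_\beta\Hom(M,Y_\beta)\longrightarrow\rad(M,Z)\quad\text{is bijective.}
\end{equation}
Indeed, surjectivity is clear, and injectivity holds because the sink morphism is either a monomorphism or has a pseudo-kernel starting in $\tau Z\in\Da^-$.

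As $\Da$ has no left infinite path, we may argue by induction on $Z$, assuming a statement for all the $Y_\beta$. For $M\in\Da^+$, (\ref{free}) gives $\Hom(M,Z)=0$ in this way. Thus $\Hom(\Da^+,\Da)=0$, and dually $\Hom(\Da,\Da^-)=0$. In particular, (\ref{free}) holds for $M\in\Da$. Define a functor $k(\Da)=k\Da\to\C(\Da)$ by $\beta\mapsto g_\beta$. The non-trivial paths from $M$ to $Z$ span $\bigoplus_\beta\beta\,k\Da(M,Y_\beta)$, which by induction and (\ref{free}) is mapped bijectively onto $\rad(M,Z)$. When $M=Z$, the trivial path accounts for $k_Z=k$. Hence this functor is a presentation of $\Da$.
\end{proof}

\section{Specialization to wings and components of type $\A_\infty$}

Let $I$ be a non-empty interval of integers. In this section, $\Ga$ is a trivially valued connected component of $\GaC$ with vertices $X_{a,b}$, for $a\le b$ in $I$, and with arrows and translation
$$X_{a,b}\to X_{a,b+1},\qquad X_{a,b}\to X_{a+1,b},\qquad \tau X_{a+1,b+1}=X_{a,b},$$
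whenever both vertices exist. For finite $I$, this is a {\it wing}. For $I=\Z$, $\{0,1,\ldots\}$ and $\{\ldots,-1,0\}$, it has the shape $\Z\A_\infty$, $\N\A_\infty^+$ and $\N^-\A_\infty^-$, respectively. The {\it quasi-simple} objects are the $S_a=X_{a,a}$. They are {\it pairwise orthogonal} if $\Hom(S_a,S_b)=0$ for $a\ne b$. We set $X_{a+1,a}=0$ and $\langle M,N\rangle=\dim_k\Hom(M,N)$, and we let $[P]$ be $1$ or $0$ according as the condition $P$ holds or not.

\begin{Lemma}\label{count}
If the $S_a$ are pairwise orthogonal bricks, then
$$\langle X_{c,d},X_{a,b}\rangle\le[\,c\le a\le d\le b\,].$$
\end{Lemma}

\begin{proof}
Put $M=X_{c,d}$. For the almost split sequence ending in $X_{i,j}$, (\ref{exact}) gives
$$\langle M,X_{i-1,j}\rangle+\langle M,X_{i,j-1}\rangle-\langle M,X_{i-1,j-1}\rangle-\langle M,X_{i,j}\rangle\le-[\,M=X_{i,j}\,].$$
Sum over $a<i\le j\le b$. The left side telescopes, first in $i$ and then in $j$, and we obtain the first inequality below. The second is its dual.
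\begin{align*}
\langle X_{c,d},X_{a,b}\rangle&\le\textstyle\sum_{j=a}^b\langle X_{c,d},S_j\rangle-[\,a<c\le d\le b\,],\\
\langle X_{c,d},X_{a,b}\rangle&\le\textstyle\sum_{i=c}^d\langle S_i,X_{a,b}\rangle-[\,c\le a\le b<d\,].
\end{align*}
With $a=b=j$, the second reads $\langle X_{c,d},S_j\rangle\le[\,c\le j\le d\,]-[\,c\le j<d\,]=[\,j=d\,]$. The first then yields the bound $[\,a\le d\le b\,]-[\,a<c\le d\le b\,]=[\,c\le a\le d\le b\,]$.
\end{proof}

We conclude with \cite[(1.8)]{LP}, using the same kinds of sections as the original proof.

\begin{Theo}\label{third}
The component $\Ga$ is standard precisely when the $S_a$ are pairwise orthogonal bricks.
\end{Theo}

\begin{proof}
Modulo the mesh relations, every path equals, up to sign, the one with the same ends which raises the second index first. So parallel paths agree up to sign. A non-trivial path from $S_a$ to $S_b$ has $a<b$, and it is parallel to one beginning with the mesh relation $S_a\to X_{a,a+1}\to S_{a+1}$. It is therefore zero in $k(\Ga)$, and the condition is necessary.

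Conversely, assume the condition. By Lemma \ref{count}, the morphism spaces in $\C(\Ga)$ have dimension at most one and vanish in the absence of a path. By (\ref{paths}), any section satisfies the vanishing conditions of Theorem \ref{main}. Moreover, a section whose underlying graph is a tree is standard as soon as morphisms can be attached to its arrows so that all its paths have non-zero composites. We exhibit such a section, noting that each arrow of $\Ga$ raises $a+b$ by one.

If $I=\Z$, let $\Da$ be the zigzag formed by the $X_{a,b}$ with $a+b\in\{0,1\}$. It has no path of length two, so any irreducible morphisms will do. Since $a+b$ is bounded below on $\Da^+$ and above on $\Da^-$, Theorem \ref{main} applies.

Otherwise, up to duality and a shift of indices, $I$ has least element $0$. Let $\Da$ be the path formed by the $X_{0,b}$. Then $\Da^-$ is empty and $a+b$ is bounded below on $\Da^+$. Let $f_d:X_{0,d}\to X_{0,d+1}$ be the corresponding component of a source morphism for $X_{0,d}$. If $v:X_{0,d+1}\to X_{0,b}$ satisfies $vf_d=0$, then $v$ factors through $\tau^{-1}X_{0,d}=X_{1,d+1}$, and so $v=0$ by Lemma \ref{count}. Descending induction on $d$ now gives $f_{b-1}\cdots f_d\ne0$ for all $d<b$. Hence Theorem \ref{main} applies again.
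\end{proof}

\end{document}
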